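# A short proof that an operator system embeds purely in its injective envelope exactly when its C\*-envelope is prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farenick and Tessier proved that the embedding of an operator system in its injective envelope is a pure completely positive map if and only if its C\*-envelope is prime. We prove this in full generality from injectivity and rigidity, using only quotient maps, functional calculus and one $2\times2$ matrix. The proof needs no monotone completions, AW\*-algebras, irreducible representations or dilations. It also characterizes purity of the identity map of any operator system, and of the embedding in the C\*-envelope.

## 1. The theorem and earlier work

We write "cp" for "completely positive". A cp map $\phi:R\to T$ between operator systems is *pure* if, whenever $\phi=\theta+\omega$ with $\theta,\omega:R\to T$ cp, we have $\theta=s\phi$ for some $s\in[0,1]$.

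Ideals are closed and two-sided. A C\*-algebra is *prime* if, for ideals $J$ and $K$, the condition $J\cap K=0$ (equivalently, $JK=0$) forces $J=0$ or $K=0$. The centre of $B$ is denoted $Z(B)$.

**Theorem 1** (Farenick–Tessier [FT, Theorem 3.2]). *Let $R$ be any operator system. The canonical embedding $\iota:R\to I(R)$ in its injective envelope is pure if and only if the C\*-envelope $C^*_e(R)$ is prime.*

### The known proof

The only earlier proof I know of is the one in [FT]. Besides injectivity and rigidity of $I(R)$, it rests on three results.

1. Hamana's theory of the regular monotone completion $\overline A$: a C\*-algebra $A$ is prime if and only if $\overline A$, or equivalently $I(A)$, is an AW\*-factor [H2, Theorems 6.3 and 7.1].
2. The theorem of Saitô and Wright that every AW\*-factor has a faithful irreducible representation, quoted in the proof of [FT, Lemma 3.1].
3. Arveson's description of pure maps through their Stinespring dilations [Ar, Corollary 1.4.3].

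Later accounts of (1), such as [AF, Proposition 1.7] and [GU, §2.2], also refer to [H2] for the proof. The account in [KKS, §2.4] uses Hamana's correspondence between regular ideals of $A$ and central projections of $I(A)$.

### What is new

The proof below uses none of (1)–(3), and cites nothing in their place.

- For "pure implies prime", the known route passes from ideals of $C^*_e(R)$ to a nontrivial central element of a completion. We instead split $\iota$ directly, using the two quotient maps. No central element has to be constructed.
- For "prime implies pure", a $2\times2$ matrix computation replaces (2) and (3), and one more quotient map replaces (1).

Section 4 gives criteria, valid for all operator systems, that answer questions (Q1) and (Q2) of [FT]. That paper treats these questions only for operator systems coming from groups.

Some of the ingredients are known. Extending a decomposition of $\iota$ to $I(R)$ and applying rigidity is a step taken from [FT]. Lemma 2 can be deduced from Arveson's Radon–Nikodym theorem [Ar, Theorem 1.4.2], and our direct proof uses the matrix familiar from Choi's Schwarz inequality [Ch]. The fact that nonzero ideals of $I(A)$ meet $A$ is a standard form of Hamana's essentiality, used in a similar way in [KKS, §2.4]. Each of these steps is proved below.

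## 2. The envelopes

We use only the basic description of the two objects in the statement, due to Hamana [H1]; see also [P, Chapter 15]. There are unital inclusions
$$R\subseteq A\subseteq I,$$
where $I=I(R)$ is a unital C\*-algebra and $A=C^*_e(R)$ is the C\*-subalgebra generated by $R$. The map $\iota$ is the inclusion. The injective envelope is characterized by two properties.

- **Injectivity.** If $S\subseteq T$ are operator systems, every cp map $S\to I$ extends to a cp map $T\to I$.
- **Rigidity.** The only cp map $I\to I$ that fixes $R$ pointwise is the identity.

As in [FT], injectivity is stated for cp maps that need not be unital. We record one special case of it, obtained by extending $\pi^{-1}:\pi(A)\to I$.

> $(\ast)$ If $\pi:A\to B$ is a one-to-one unital $*$-homomorphism into a C\*-algebra $B$, there is a cp map $E:B\to I$ with $E(\pi(a))=a$ for all $a\in A$.

## 3. Proof of Theorem 1

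### Pure implies prime

Suppose that $\iota$ is pure. Let $J_1,J_2$ be ideals of $A$ with $J_1\cap J_2=0$. Then the homomorphism
$$A\to A/J_1\oplus A/J_2,\qquad a\mapsto(a+J_1,\ a+J_2)$$
is one-to-one. Take $E$ as in $(\ast)$ and define cp maps $A\to I$ by
$$\theta_1(a)=E(a+J_1,\ 0),\qquad \theta_2(a)=E(0,\ a+J_2).$$
Then $\theta_1(a)+\theta_2(a)=a$ for all $a\in A$, and $\theta_k$ vanishes on $J_k$.

By purity, $\theta_k|_R=s_k\iota$ with $s_1+s_2=1$. Choose $k$ with $s_k>0$, and extend $s_k^{-1}\theta_k$ to a cp map $I\to I$. The extension fixes $R$, so by rigidity it is the identity. It also vanishes on $J_k$, so $J_k=0$. Thus $A$ is prime. ∎

### Prime implies pure

**Lemma 2.** *Let $B$ be a unital C\*-algebra, and let $\Theta,\Omega:B\to B$ be cp maps with $\Theta+\Omega=\mathrm{id}_B$. Put $z=\Theta(1)$. Then $\Theta(x)=zx=xz$ for all $x\in B$.*

*Proof.* Fix $x\in B$ and put
$$M=\begin{pmatrix}1&x\\x^*&x^*x\end{pmatrix},\qquad N=\begin{pmatrix}z&\Theta(x)\\ \Theta(x^*)&\Theta(x^*x)\end{pmatrix},\qquad v=\begin{pmatrix}x\\-1\end{pmatrix}.$$
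Then $M=(1\ \ x)^*(1\ \ x)\ge0$ and $Mv=0$. Since $\Theta$ and $\Omega$ are cp, $0\le N\le M$. Hence $v^*Nv=0$, so $N^{1/2}v=0$, and so $Nv=0$. The first entry of $Nv=0$ says that $\Theta(x)=zx$. Applying this to $x^*$ and taking adjoints gives $\Theta(x)=xz$. ∎

Suppose that $\iota=\theta+\omega$ with $\theta,\omega:R\to I$ cp. Extend them to cp maps $\Theta,\Omega:I\to I$. By rigidity, $\Theta+\Omega=\mathrm{id}_I$. Lemma 2 gives
$$\theta(x)=zx\quad(x\in R),\qquad\text{where } z=\theta(1)\in Z(I),\quad 0\le z\le1. \tag{$\dagger$}$$

Now assume that $A$ is prime. We must show that $z$ is a scalar. If it is not, choose $t$ strictly between the least and greatest points of its spectrum. The positive and negative parts $h_\pm=(z-t1)_\pm$ are nonzero and central, and $h_+h_-=0$. So $L_\pm=\overline{h_\pm I}$ are nonzero ideals of $I$ with $L_+L_-=0$.

The ideals $L_\pm\cap A$ of $A$ have zero product. Since $A$ is prime, one of $L_+,L_-$, call it $L$, satisfies $L\cap A=0$. The quotient map $q:I\to I/L$ is then one-to-one on $A$. By $(\ast)$ there is a cp map $E:I/L\to I$ such that $E\circ q$ fixes $A$ pointwise. By rigidity, $E\circ q=\mathrm{id}_I$. Hence $L=\ker q=0$, a contradiction.

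So $z=s1$ for some $s\in[0,1]$, and $\theta=s\iota$. Thus $\iota$ is pure. ∎

This completes the proof of Theorem 1.

## 4. By-products

Nothing in this section is needed for Theorem 1.

The two intermediate results of the earlier proof now follow. If $z$ is central and $0\le z\le 1$, then $x\mapsto zx=z^{1/2}xz^{1/2}$ and $x\mapsto(1-z)x$ are cp. So Lemma 2 shows that the identity map of a unital C\*-algebra is pure exactly when the centre is trivial. This contains [FT, Lemma 3.1], the case of AW\*-factors.

Likewise, $(\dagger)$ did not use primeness, so $\iota$ is pure exactly when $Z(I)=\mathbb C1$. With Theorem 1, this reproves Hamana's theorem that a unital C\*-algebra is prime exactly when its injective envelope is a factor.

Formula $(\dagger)$ also handles smaller codomains. Parts (a) and (b) below answer (Q2) and (Q1) of [FT], respectively. The "only if" half of (a) follows from [FT, Proposition 2.14].

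**Corollary 3.** *Let $R$ be any operator system.*

*(a) The embedding $R\to C^*_e(R)$ is pure if and only if $C^*_e(R)$ has trivial centre.*

*(b) The identity map of $R$ is pure if and only if every central $z\in C^*_e(R)$ with $zR\subseteq R$ is a scalar.*

*Proof.* Let $T=A$ in case (a) and $T=R$ in case (b). Put
$$Z_T=\{z\in Z(A): zR\subseteq T\}.$$
We show that the inclusion $R\to T$ is pure if and only if $Z_T=\mathbb C1$.

Suppose that the inclusion equals $\theta+\omega$, with $\theta,\omega:R\to T$ cp. By $(\dagger)$, $\theta$ is multiplication by $z=\theta(1)$, which lies in $T\cap Z(I)\subseteq Z(A)$. Also $zR=\theta(R)\subseteq T$, so $z\in Z_T$. Hence the inclusion is pure if $Z_T=\mathbb C1$.

Conversely, $Z_T$ is a linear subspace containing $1$. It is self-adjoint because $z^*x=(zx^*)^*$ for central $z$. If $Z_T\ne\mathbb C1$, it therefore contains a nonscalar $z$ with $0\le z\le1$. The cp maps $x\mapsto zx$ and $x\mapsto(1-z)x$ send $R$ into $T$ and sum to the inclusion, which is therefore not pure. ∎

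**Example.** Let $X=X^{-1}$ generate a discrete group $G$, with $1\notin X$, and let
$$R_X=\operatorname{span}(\{1\}\cup X)\subseteq C^*(G).$$
It is shown in [FKPT] that $C^*_e(R_X)=C^*(G)$. Suppose that for each $g\in X$ there is $h\in X$ with $gh\notin\{1\}\cup X$.

If $zR_X\subseteq R_X$, then $z\in R_X$, so $z=c1+\sum_{g\in X}c_g\,g$. For $g$ and $h$ as above, $c_g$ is the coefficient of $gh$ in $zh\in R_X$. Group elements are linearly independent in $C^*(G)$, so $c_g=0$. By Corollary 3(b), the identity map of $R_X$ is pure.

The hypothesis holds for the standard generators of $\mathbb F_n$ and their inverses, for $n\ge1$: take $h=g$. It also holds for the standard generators of the free product of $n\ge2$ copies of $\mathbb Z_2$: take $h\ne g$. This recovers [FT, Theorems 5.1 and 5.2] without duality or boundary representations.

**Remark.** Theorem 4.3 in the arXiv version of [FT] asserts that, for finite $X$, the embedding $R_X\to C^*(G)$ is pure exactly when every nontrivial conjugacy class of $G$ is infinite. By Corollary 3(a), the correct condition is $Z(C^*(G))=\mathbb C1$, which is strictly stronger. For example, all nontrivial conjugacy classes of $SL_3(\mathbb Z)$ are infinite. But this group has property (T), so its full C\*-algebra contains a nontrivial central projection, the Kazhdan projection [AW]. This does not affect Theorem 1.
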